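\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}[1]{\C{\mathrm P}^{#1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathbf{J}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[Symplectic $\CP{m}\times\CP{n}$-bundles]{On the characteristic
numbers of\\ symplectic $\CP{m}\times\CP{n}$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix $m,n\geq 1$ and put $P=\CP{m}\times\CP{n}$. Give $P$ the product
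$\eta$ of the Fubini-Study forms, scaled so that a line in either factor
has area $1$. The inclusion of the symplectic automorphisms into the
diffeomorphisms, both with the $C^\infty$-topology, induces maps
\[
\beta_k:\pi_k(\Aut(P,\eta))\longrightarrow\pi_k(\Diff(P)).
\]
We give a short proof of the following result, in which $b_*$ stands for
Betti numbers.

\begin{theorem}[Seidel \cite{seidel}]\label{th:main}
For every odd $k$ with $1\leq k\leq\max\{2m-1,2n-1\}$,
\begin{multline*}
\rank(\coker\beta_k)\geq b_{2m+1-k}(P)-b_{2m+1-k}(\CP{m})\\
+b_{2n+1-k}(P)-b_{2n+1-k}(\CP{n})>0.
\end{multline*}
In particular $\beta_k$ is not onto.
\end{theorem}

The case $m=n=1$ goes back to Gromov's description of $\Aut(P,\eta)$
\cite{gromov}. Seidel's proof regards the cohomology of a $P$-bundle over a
sphere as a deformation of the ring $H^*(P)$, and classifies such
deformations. For a symplectic bundle it constructs a parametrized
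three-point Gromov-Witten invariant and establishes its associativity,
unit, divisor and restriction properties. An induction then shows that the
deformation splits. Parametrized invariants were developed further by
L\^e-Ono \cite{le-ono} and K\c{e}dra \cite{kedra}. Recently Smith and Ward
\cite{smith-ward}, building on McDuff's examples \cite{mcduff}, obtained
related obstructions for products of a projective space and a Fano
hypersurface, using Sullivan models of spaces of maps from $S^2$.

Our proof replaces the deformation theory and the Gromov-Witten axioms by a
count of degrees. Let $E$ be a $P$-bundle over $S^{k+1}$, and extend the two
hyperplane classes to $u,v\in H^2(E)$. If $E$ is symplectic, let $\M_2$ be
the space of holomorphic spheres in its fibres which are homologous to a
line in $\CP{n}$ and carry two marked points. Since $u$ vanishes on these
spheres, it can be moved from one marked point to the other. So for a
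monomial $u^iv^j$ of top degree with $j<n$,
\[
\pm\int_E u^iv^j=\int_{\M_2}\ev_1^*(u^iv^j)\,\ev_2^*(v^n)
=\int_{\M_2}\ev_1^*(v^j)\,\ev_2^*(u^iv^n)=0,
\]
because the degree of $u^iv^n$ exceeds $\dim E$. For smooth bundles these
numbers can be nonzero, and counting them gives the theorem.

The new step is this shortcut; its ingredients are known. The choice of
curves, and the use of projective bundles obtained by killing torsion
obstructions, are Seidel's. The identity $\ev_1^*u=\ev_2^*u$ is the simplest
case of a divisor relation of Lee and Pandharipande \cite{lp}. The Gysin
argument by which we prove it also appears in \cite{smith-ward}, as does the
device of producing examples from a map to an odd-dimensional sphere. Fibre
integrals of degree two classes are familiar characteristic classes, see
\cite{jk,km}. Apart from basic algebraic topology, the results which we
quote are Serre's finiteness theorem, Bott's theorem on vector bundles over
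spheres, and transversality and compactness for holomorphic spheres of least
area. Each is stated where it is used.

Sections \ref{sec:numbers} and \ref{sec:examples} are topological: they
define the characteristic numbers and compute them in examples. Section
\ref{sec:symplectic} sets up the moduli space, and section
\ref{sec:computation} justifies the calculation displayed above. The count
is done in section \ref{sec:conclusion}.

\section{Characteristic numbers of fibrations over spheres}
\label{sec:numbers}

Cohomology has integer coefficients. Write $k=2l-1$ with $l\geq1$, and
choose a base point $b_0\in S^{2l}$. By the clutching construction, elements
of $\pi_k(\Diff(P))$ correspond to isomorphism classes of smooth fibre
bundles $E\to S^{2l}$ with an identification $E_{b_0}=P$. The total space is
closed, connected and oriented, and
\[
\dim E=2(m+n+l).
\]
Let $t$ denote the positive generator of $H^{2l}(S^{2l})$ and also its
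pullbacks, so that $\int_E tx=\int_P x|_P$. As $H^*(P)$ lies in even degrees,
the Wang sequence contains
\[
H^{2-2l}(P)\longrightarrow H^2(E)\longrightarrow H^2(P)\longrightarrow 0.
\]
Hence the hyperplane classes of $\CP{m}$ and $\CP{n}$ extend to classes
$u,v\in H^2(E)$. These are unique, except that for $l=1$ one may add
multiples of $t$. Define
\begin{align*}
\kappa_r(E)&=\int_E u^{m+l+r}v^{n-r}\qquad(1\leq r\leq n),\\
\kappa'_r(E)&=\int_E u^{m-r}v^{n+l+r}\qquad(1\leq r\leq m).
\end{align*}
Exchanging the factors of $P$ exchanges the two families.

\begin{lemma}\label{th:hom}
These numbers do not depend on the choice of $u,v$, and together they define
a homomorphism $\kappa:\pi_k(\Diff(P))\to\Z^n\oplus\Z^m$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\kappa_r$. Adding multiples of $t$ to $u$
and $v$ changes the integrand by a multiple of $tu^{m+l+r-1}$, since $t^2=0$.
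This contributes nothing to the integral, because $u^{m+1}|_P=0$.

Let $E''$ represent the sum of $E$ and $E'$. It is the pullback of the bundle
$W=E\cup_P E'$ under the pinch map $S^{2l}\to S^{2l}\vee S^{2l}$, and the
resulting map $E''\to W$ sends $[E'']$ to $[E]+[E']$. By Mayer-Vietoris the
hyperplane classes extend to $W$. Using these extensions on all three bundles
gives $\kappa_r(E'')=\kappa_r(E)+\kappa_r(E')$.
\end{proof}

\section{Projective bundles}\label{sec:examples}

\begin{prop}\label{th:examples}
For each $s$ with $1\leq s\leq\min\{n,m+1-l\}$ there is a smooth bundle $E$
such that $\kappa_s(E)$ is the only nonzero component of $\kappa(E)$.
\end{prop}

We need the following classical fact. Its proof is the obstruction argument
which is applied to unitary groups in \cite[section 3]{seidel}.

\begin{lemma}\label{th:sphere}
For $1\leq s\leq n$ there is a map $f:S^{2l}\times\CP{n}\to S^{2l+2s}$,
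constant on $\{b_0\}\times\CP{n}$, which pulls back the generator of
$H^{2l+2s}$ to a nonzero multiple of $tv^s$.
\end{lemma}

\begin{proof}
We construct maps $g_j:S^k\wedge\CP{j}\to S^{k+2s}$, nonzero on $H^{k+2s}$,
for $j=s,\dots,n$. Let $g_s$ be the collapse onto the top cell. The
obstruction to extending $g_j$ over $S^k\wedge\CP{j+1}$ is the class of
$g_j\circ(\id\wedge h)$ in $\pi_{k+2j+1}(S^{k+2s})$, where
$h:S^{2j+1}\to\CP{j}$ is the Hopf map. It has finite order $N$, since
$\pi_i(S^q)$ is finite for odd $q$ and $i>q$ \cite{serre}. Precomposing $g_j$
with a degree $N$ map of the factor $S^k$ multiplies the obstruction by $N$,
so the composite extends to a map $g_{j+1}$. Take $f$ to be the quotient map
to $S^{2l}\wedge\CP{n}$ followed by the suspension of $g_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th:examples}]
By Bott's theorem, $S^{2i}$ carries complex vector bundles of every rank
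$\geq i$ with $c_i\neq0$ \cite[Chapter 20]{husemoller}. Choose such a bundle
$\zeta$ of rank $m+1$ for $i=l+s$, and give $\xi=f^*\zeta$ a smooth
structure. Then $\xi$ is trivial over $\{b_0\}\times\CP{n}$, and its total
Chern class is $1+atv^s$ with $a\neq0$. Its projectivization $E$ is a bundle
over $S^{2l}$ with fibre $P$. Take $u$ to be the first Chern class of the
dual of the tautological line bundle, and pull back $v$ from $\CP{n}$. Then
\[
v^{n+1}=0,\qquad u^{m+1}=-a\,t\,u^{m+1-l-s}v^s,
\]
the second equation being the projective bundle formula. The first shows that
all $\kappa'_r(E)$ vanish. The second gives
\[
\kappa_r(E)=-a\int_P u^{m+r-s}v^{n-r+s},
\]
which is $-a$ for $r=s$ and zero otherwise.
\end{proof}

\section{Symplectic fibre bundles}\label{sec:symplectic}

Suppose now that $E$ represents an element of the image of $\beta_k$. Its
fibres then carry a smooth family of symplectic forms, and the identification
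$E_{b_0}=P$ extends to a symplectic trivialization $D\times(P,\eta)$ over a
closed disc $D$ around $b_0$. Choose a smooth family $\J=(J_b)$ of compatible
almost complex structures on the fibres, equal to the standard complex
structure of $P$ for $b\in D$.

Let $A\in H_2(P)$ be the class of a line in $\CP{n}$. It determines a class
in each fibre, because $S^{2l}$ is simply connected. Write $\M$ for the space
of pairs $(b,w)$, where $w:\CP{1}\to E_b$ is a $J_b$-holomorphic map in class
$A$. Such maps are simple, since $A$ is primitive. Call $(b,w)$ regular if
the linearized Cauchy-Riemann operator, with both $b$ and $w$ allowed to
vary, is onto. We use two foundational facts.

\begin{enumerate}
\item \emph{Transversality for simple spheres} \cite[Chapter 3]{ms}. If all
$(b,w)\in\M$ with $b\in D$ are regular, then a generic perturbation of $\J$
outside $D$ makes all points of $\M$ regular. In that case $\M$ is an oriented
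manifold of dimension $\dim E+2\langle c_1(P),A\rangle$, on which
$G=PSL_2(\C)$ acts freely and properly. (The Sard-Smale argument works for any
number of parameters, since variations of $J_b$ alone span the cokernel at a
simple curve \cite[Proposition 3.2.1]{ms}.)
\item \emph{Gromov compactness} \cite[Theorem 5.3.1]{ms}. If $A$ has the least
positive area among spherical classes, then $\M/G$ is compact.
\end{enumerate}

Both apply here. For $b\in D$ the curves are the lines in the slices
$\{b\}\times\{point\}\times\CP{n}$. They are regular, because
$w^*TP\cong\OO^{m}\oplus\OO(1)^{n-1}\oplus\OO(2)$ has vanishing $H^1$
\cite[Lemma 3.3.1]{ms}. Moreover $A$ has area $1$, and all areas are integers.

Perturb $\J$ as in (1), and put $\M_i=\M\times_G(\CP{1})^i$ for $i=0,1,2$.
These are closed oriented manifolds, with smooth evaluation maps
$\ev:\M_1\to E$ and $\ev_1,\ev_2:\M_2\to E$. Since
$\langle c_1(P),A\rangle=n+1$,
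\[
\dim\M_2=\dim E+2(n+1)+4-6=\dim E+2n.
\]

\section{The main computation}\label{sec:computation}

\begin{prop}\label{th:vanishing}
$\kappa$ vanishes on the image of $\beta_k$.
\end{prop}

\begin{proof}
Let $E$ and $\M_i$ be as in the previous section.

\textbf{Step 1.} \emph{$\ev_1^*u=\ev_2^*u$.} The projection $\M_1\to\M_0$ is
an oriented $S^2$-bundle, and the integral of $\ev^*u$ over each fibre is
$\langle u,A\rangle=0$. By the Gysin sequence
\[
H^2(\M_0)\longrightarrow H^2(\M_1)\longrightarrow H^0(\M_0),
\]
$\ev^*u$ is pulled back from a class on $\M_0$. Both $\ev_1^*u$ and
$\ev_2^*u$ equal the pullback of that class to $\M_2$.

\textbf{Step 2.} \emph{Every $x\in H^{\dim E}(E)$ satisfies
$\int_{\M_2}\ev_1^*(x)\,\ev_2^*(v^n)=\pm\int_Ex$.} We may assume that $x$ is
Poincar\'e dual to a point. By Sard's theorem we can take this point to be a
regular value $p=(b,p',p'')\in D\times\CP{m}\times\CP{n}$ of $\ev_1$. Then
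$F=\ev_1^{-1}(p)$ is a closed oriented $2n$-manifold, and the integral in
question is $\int_F\ev_2^*(v^n)$. Every curve through $p$ is a line in the
slice $\{b\}\times\{p'\}\times\CP{n}$. Thus $\ev_2$ maps $F$ to that slice,
and the integral is the degree of this map. Two distinct points lie on
exactly one line, so each point of the slice other than $p$ has exactly one
preimage in $F$. The degree is therefore $\pm1$.

For $1\leq r\leq n$, Step 2 followed by Step 1 gives
\begin{align*}
\pm\kappa_r(E)&=\int_{\M_2}\ev_1^*(u^{m+l+r}v^{n-r})\,\ev_2^*(v^n)\\
&=\int_{\M_2}\ev_1^*(v^{n-r})\,\ev_2^*(u^{m+l+r}v^n).
\end{align*}
The class $u^{m+l+r}v^n\in H^*(E)$ has degree $\dim E+2r$, so it is zero.
Hence $\kappa_r(E)=0$. Lines in $\CP{m}$ also have area $1$, so we may
exchange the factors and obtain $\kappa'_r(E)=0$ for $1\leq r\leq m$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{th:main}]
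Let $\mu$ be the number of integers $s$ with $1\leq s\leq\min\{n,m+1-l\}$,
and let $\mu'$ be the corresponding number with $m$ and $n$ exchanged. By
Lemma \ref{th:hom} and Proposition \ref{th:vanishing}, $\kappa$ descends to a
homomorphism $\coker\beta_k\to\Z^n\oplus\Z^m$. Proposition
\ref{th:examples}, applied to both orderings of the factors, shows that its
image contains nonzero multiples of $\mu+\mu'$ different basis vectors.
Therefore
\[
\rank(\coker\beta_k)\geq\mu+\mu'.
\]
The monomials $u^{m+1-l-s}v^s$ with $0\leq s\leq\min\{n,m+1-l\}$ form a basis
of $H^{2m+1-k}(P)$. The one with $s=0$ is present exactly when
$H^{2m+1-k}(\CP{m})\neq0$. Thus
\[
\mu=b_{2m+1-k}(P)-b_{2m+1-k}(\CP{m}),
\]
and likewise $\mu'=b_{2n+1-k}(P)-b_{2n+1-k}(\CP{n})$. Finally, the bound on
$k$ means that $l\leq m$ or $l\leq n$, so that $\mu>0$ or $\mu'>0$.
\end{proof}

The argument also covers the form obtained from $\eta$ by multiplying its
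$\CP{m}$-part by an integer $\lambda\geq2$. The class $A$ still has least
positive area, so the numbers $\kappa_r$ still vanish on symplectic bundles,
although the $\kappa'_r$ are no longer controlled. The cokernel therefore has
rank at least $\mu$. This is the weighted version of the theorem stated in
\cite[section 7]{seidel}.

\begin{thebibliography}{99}

\bibitem{gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{husemoller} D.~Husemoller, \emph{Fibre bundles}, 3rd ed., Graduate
Texts in Mathematics 20, Springer, 1994.

\bibitem{jk} T.~Januszkiewicz and J.~K\c{e}dra, \emph{Characteristic classes
of smooth fibrations}, arXiv:math/0209288.

\bibitem{kedra} J.~K\c{e}dra, \emph{Restrictions on symplectic fibrations}
(with an appendix written jointly with K.~Ono), arXiv:math/0203232.

\bibitem{km} J.~K\c{e}dra and D.~McDuff, \emph{Homotopy properties of
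Hamiltonian group actions}, Geom. Topol. \textbf{9} (2005), 121--162.

\bibitem{le-ono} H.-V.~L\^e and K.~Ono, \emph{Parameterized Gromov-Witten
invariants and topology of symplectomorphism groups}, arXiv:0704.3899.

\bibitem{lp} Y.-P.~Lee and R.~Pandharipande, \emph{A reconstruction theorem in
quantum cohomology and quantum $K$-theory}, arXiv:math/0104084.

\bibitem{mcduff} D.~McDuff, \emph{Examples of symplectic structures}, Invent.
Math. \textbf{89} (1987), 13--36.

\bibitem{ms} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer. Math. Soc. Colloquium Publications 52,
2012.

\bibitem{seidel} P.~Seidel, \emph{On the group of symplectic automorphisms of
$\CP{m}\times\CP{n}$}, Northern California Symplectic Geometry Seminar, Amer.
Math. Soc. Transl. Ser.~2 \textbf{196} (1999), 237--250; arXiv:math/9803085.

\bibitem{serre} J.-P.~Serre, \emph{Homologie singuli\`ere des espaces
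fibr\'es. Applications}, Ann. of Math. \textbf{54} (1951), 425--505.

\bibitem{smith-ward} I.~Smith and A.~Ward, \emph{Mapping-space Gromov-Witten
classes and the Fano variety of lines}, arXiv:2611.05324.

\end{thebibliography}

\end{document}
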